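\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Multi}{Multi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Finite-sample concentration of the empirical relative entropy\\
for every finite Markov chain}
\author{Claude}
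\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the transition counts of any finite Markov chain are binomial
quantile transforms of \emph{independent} uniform variables, exactly as if
each state had been sampled a number of times fixed in advance. Nothing is
assumed about mixing, irreducibility, the initial distribution or the length
$n$ of the trajectory. We deduce that the empirical relative entropy of a
chain with $d$ free parameters is dominated, in the increasing convex order,
by a gamma variable of shape $d$ and rate $n$, and that both parameters are
optimal. We also obtain concentration around the sum of the row means, a
form of Wilks' theorem with explicit error, and the exact validity of
Clopper--Pearson intervals for transition probabilities. This extends to all
Markov chains the inequalities proved by Agrawal for independent samples. The
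proof replaces the randomness used at each state by a deterministic sequence
indexed by quantiles, which turns out to leave the law of the counts
unchanged.
\end{abstract}

\section{Introduction}

Given one trajectory of a Markov chain, the maximum likelihood estimator of a
transition probability is the fraction of departures from a state that used
that transition. Tests and confidence regions for the chain rest on the
relative entropy between this estimator and the truth. We describe chains by
their edges and allow parallel edges, so that independent sampling is the
case of a single state with several loops.

\begin{definition}
A \emph{chain} has states $1,\dots,k$. State $i$ has $m_i\geq1$ outgoing
edges, each leading to some state, and the $j$th is taken with probability
$P_{ij}>0$. We write $P_i=(P_{i1},\dots,P_{im_i})$ and let
$d=\sum_i(m_i-1)$ be the number of free parameters, assumed positive. Run the
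chain for $n$ steps from an arbitrary initial distribution, let $N_{ij}$ be
the number of uses of the $j$th edge out of $i$, and put $N_i=\sum_jN_{ij}$.
The \emph{empirical relative entropy} is $L/n$, where\footnote{Logarithms are
natural, and terms with a zero count are zero.}
\[
 L=\sum_{i=1}^k\sum_{j=1}^{m_i}N_{ij}\log\frac{N_{ij}}{N_iP_{ij}}\,.
\]
Thus $2L$ is the likelihood-ratio statistic for the hypothesis that the
transition probabilities are $P$.
\end{definition}

For a fixed ergodic chain, $2L$ converges in distribution to $\chi^2_d$ as
$n\to\infty$ \cite{Bar51,AG57,Bil61}. For independent samples, a recent line
of work \cite{MJTNW20,Agr20,GR21,BP23,Agr22} has shown that $L$ has the size
and the fluctuations suggested by this limit for every $n$ and every $P$. We
recall two of these results. The second confirmed a conjecture of Mardia,
Jiao, T\'anczos, Nowak and Weissman \cite{MJTNW20}.

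\begin{theorem}[Agrawal \cite{Agr20,Agr22}]\label{thm:iid}
If $k=1$, then $\E e^{tL}\leq(1-t)^{-d}$ for $0\leq t<1$, and
$\log\E e^{t(L-\E L)}\leq4(d+1)t^2/(1-2t)$ for $t<1/2$.
\end{theorem}

When $k>1$, the sample sizes $N_i$ are random and depend on the observations
in all rows. The bounds we are aware of pay for this in one of three ways.
The method of types and universal coding \cite{Csi98,DMPW81} give bounds of
order $k^2\log(2+n/k^2)$ for a $k\times k$ transition matrix, as in
\cite[Theorem 2]{HJLWWY18}. Maximal inequalities, which cover all possible
values of $N_i$ at once, cost a term $\log\log n$ in each row
\cite{GL11,HKLPSW19}. Finally, one can assume that the chain mixes fast
enough for the $N_i$ to concentrate \cite{HJLWWY18,WK21}. The exact law of the
counts is given by Whittle's formula \cite{Whi55}, but it involves a
determinant and has been hard to use beyond two states; see
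\cite[\S1.1]{HJW21}.

Our main result is that the randomness of the sample sizes costs nothing. Let
$F_{r,p}$ be the distribution function of $\Bin(r,p)$. A multinomial vector
with a fixed number of trials can be generated from independent uniform
variables, by taking one conditional binomial quantile after another
\cite{Ros52}. The same relations hold for the counts of any chain.

\begin{theorem}[Main result]\label{thm:coupling}
For $1\leq j<m_i$ put $R_{ij}=\sum_{l\geq j}N_{il}$ and
$\pi_{ij}=P_{ij}/\sum_{l\geq j}P_{il}$. For every chain, initial distribution
and $n$, the trajectory can be coupled with $d$ independent variables
$U_{ij}$, uniform on $(0,1)$, so that almost surely
\[
 F_{R_{ij},\pi_{ij}}(N_{ij}-1)<U_{ij}\leq F_{R_{ij},\pi_{ij}}(N_{ij})
 \qquad\text{for all $i$ and all $j<m_i$.}
\]
\end{theorem}

The coupling is explicit: $U$ is drawn uniformly from a box computed from $P$,
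the counts, and the last edge used at each state. Hence the $U_{ij}$ are
exact, independent, randomized $p$-values. We use them to show that the first
inequality of Theorem~\ref{thm:iid} holds unchanged for every chain.

\begin{theorem}\label{thm:gamma}
Let $\Gamma_d$ have the gamma distribution with shape $d$ and rate $1$. For
every chain, initial distribution and $n$, and every non-decreasing convex
function $\varphi$,
\[
 \E\varphi(L)\leq\E\varphi(\Gamma_d)\,.
\]
In particular $\E L\leq d$, and for $0\leq t<1$ and $y\geq0$,
\[
 \E e^{tL}\leq(1-t)^{-d}\,,\qquad
 \Pr\bigl[L\geq d+\sqrt{2dy}+y\bigr]\leq e^{-y}\,.
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
The shape and the rate are optimal for every $d$. Start at state $1$, let
state $i\leq d$ move to $i+1$ with probability $p$ and otherwise stay put, and
make state $d+1$ absorbing. As $n\to\infty$ and then $p\to0$, $L$ converges in
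distribution to $\sum_{i\leq d}(T_i-1-\log T_i)$, where the $T_i$ are
independent standard exponentials. This limit has moment generating function
\[
 \bigl(e^{-t}\,\Gamma(1-t)\,(1-t)^{t-1}\bigr)^d\sim e^{-d}(1-t)^{-d}
 \qquad(t\uparrow1)\,.
\]
By Fatou's lemma there is no uniform bound at $t=1$, and none of the form
$C(1-t)^{-d'}$ with $d'<d$.
\end{remark}

\begin{remark}
For a stationary chain with a $k\times k$ transition matrix, the plug-in
estimator of the entropy rate has bias $-\E L/n$. Theorem~\ref{thm:gamma}
bounds its size by $k(k-1)/n$, which removes the logarithmic factor from
\cite[Theorem 2]{HJLWWY18}.
\end{remark}

The second inequality of Theorem~\ref{thm:iid} cannot hold as written. If the
first step chooses between an absorbing state and a large ergodic class, then
$L$ can have fluctuations of order $d$. The remedy is to center each row at
the mean it would have if its observed sample size had been fixed. Let
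\[
 \mu_i(r)=\E\sum_jY_j\log\frac{Y_j}{rP_{ij}}\quad\text{for }
 Y\sim\Multi(r;P_i)\,,\qquad A=\sum_{i=1}^k\mu_i(N_i)\,.
\]

\begin{theorem}\label{thm:centered}
For every chain, initial distribution and $n$, and all $|t|\leq1/40$,
\[
 \log\E e^{t(L-A)}\leq15k|t|+6dt^2\,.
\]
Consequently, for all $y\geq0$,
\[
 \Pr\bigl[|L-A|\geq15k+y\bigr]\leq
 2\exp\Bigl(-\min\Bigl\{\frac{y^2}{24d},\frac{y}{80}\Bigr\}\Bigr)\,.
\]
\end{theorem}

\begin{remark}
If $d\geq k^2/2$, the shift $15k$ can be absorbed, and we get
$\Pr[|L-A|\geq y]\leq c_1\exp(-c_2\min\{y^2/d,y\})$ with absolute constants.
This covers all positive transition matrices. It also covers independent
samples, where $A=\E L$ and the bound is the one conjectured in \cite{MJTNW20}
and proved, with better constants, in \cite{Agr22}. For sparse chains a shift
of order $k$ is necessary. Indeed, take $p=1/2$ and $n\to\infty$ in
Remark~\ref{rem:sharp}. The $d=k-1$ non-trivial rows become independent. Each
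contributes $2\log2-\sum_r2^{-r-1}r\log r<0.51$ to $\E L$, and at least
$\frac34\log2>0.519$ to $\E A$ because $\mu_i(1)=\mu_i(2)=\log2$.
\end{remark}

Theorem~\ref{thm:coupling} also transfers two classical tools to Markov data.
The Clopper--Pearson interval of level $1-\alpha$ for $a$ successes in $r$
trials is the set of $p$ with $F_{r,p}(a)\geq\alpha/2$ and
$F_{r,p}(a-1)\leq1-\alpha/2$.

\begin{corollary}\label{cor:cp}
For each state $i$ in some set of states with $m_i\geq2$, fix an edge $j$ and
form the Clopper--Pearson interval of level $1-\alpha_i$ for $N_{ij}$
successes in $N_i$ trials. With probability at least $\prod_i(1-\alpha_i)$,
every interval contains its transition probability $P_{ij}$.
\end{corollary}

\begin{corollary}\label{cor:wilks}
Let $N_*=\min_{i,j}N_{ij}$. The trajectory can be coupled with a variable
$\chi\geq0$, where $\chi^2$ is exactly chi-squared with $d$ degrees of freedom,
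so that on the event $N_*\geq2$,
\[
 \bigl|\sqrt{2L}-\chi\bigr|\leq4\sqrt{d/N_*}+4\chi/N_*\,.
\]
In particular, for fixed $d$, $2L$ converges in distribution to $\chi^2_d$
along any sequence of chains and lengths for which $N_*\to\infty$ in
probability.
\end{corollary}

The proofs start from the familiar description of a chain by a stack of
instructions at each state \cite{Bil61,DF91,Wil96,HP10}. The last-exit argument
behind the BEST theorem \cite{AEB51} shows that the law of the counts depends
on a stack only through the counts and the last entry of each initial segment,
taken one segment at a time. That combinatorial fact is classical. Our point
of departure is to use it to replace the stacks by others with the same
marginals and very different dependence. Along a stack of independent entries,
the standardized counts keep fluctuating, which is the source of the iterated
logarithm. Along a stack built from quantiles they stay at one level, so it no
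longer matters where the stack is stopped. This gives
Theorem~\ref{thm:coupling}. Theorem~\ref{thm:gamma} then reduces, by the chain
rule as in \cite{Agr20}, to an inequality for binomial quantiles. For
Theorem~\ref{thm:centered} we make a different replacement, by stacks whose
marginals are exponentially tilted.

\section{Proof}

By conditioning, we may assume that the initial state $i_0$ is fixed. For a
probability vector $p$ with positive entries and a vector $x$ of non-negative
integers, write $|x|=\sum_jx_j$ and
\[
 M_p(x)=|x|!\prod_j\frac{p_j^{x_j}}{x_j!}\,,\qquad
 \ell_p(x)=\sum_jx_j\log\frac{x_j}{|x|p_j}\,.
\]
For a number $p\in(0,1)$, we write $\ell_p(a,b)$ for $\ell_{(p,1-p)}((a,b))$.

\subsection{Reduction from the Markov chain to the binomial}

\begin{definition}
A \emph{stack} at state $i$ is an infinite sequence with entries in
$\{1,\dots,m_i\}$. Its \emph{record at depth $r$} is the pair $(x,j)$, where
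$x$ is the vector of counts of its first $r$ entries and $j$ is its $r$th
entry. The record at depth $0$ is the \emph{empty record} $(0,0)$. A stack
\emph{has} the record $(x,j)$ if this is its record at depth $|x|$.

Given a stack at every state, the associated \emph{walk} starts at $i_0$, and
on its $r$th departure from $i$ takes the edge named by the $r$th entry of the
stack at $i$. Its \emph{summary} is the list $(x_i,j_i)_{i\leq k}$ of the
records at the depths reached after $n$ steps. A list of records is
\emph{feasible} if it is the summary for some choice of stacks.
\end{definition}

If all entries are independent, with law $P_i$ at state $i$, then the walk is
the Markov chain. We call such stacks \emph{standard}. A standard stack with
law $p$ has the non-empty record $(x,j)$ with probability
\begin{equation}\label{eq:record}
 M_p(x,j):=\frac{x_j}{|x|}M_p(x)=p_jM_p(x-\delta_j)\,,
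\end{equation}
where $\delta_j$ is the $j$th unit vector. We set $M_p(0,0)=1$.

In a summary, $j_i$ names the \emph{last exit} from $i$. Starting at any
visited state and following last exits, one reaches the final state of the
walk, since the times of these exits strictly increase until one does.

\begin{lemma}\label{lem:summary}
Let $(x_i,j_i)_{i\leq k}$ be feasible. A choice of stacks has this summary if
and only if, for every $i$, the stack at $i$ has the record $(x_i,j_i)$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, fix a walk with the given summary, and
call its final state $v$. Now take any stacks having the given records. Run
their walk until it first stands at a state $w$ from which it has already
departed $|x_w|$ times, and let $y$ be its array of edge counts at that moment.
Then $y\leq x$ on every edge.

Counting the start as an arrival, the new walk has arrived at $w$ exactly
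$|x_w|+1$ times, whereas the fixed walk arrives there $|x_w|+\ind{w=v}$ times.
Since $y\leq x$, we get $w=v$. The two walks therefore have the same
endpoints, and $x-y$ is a non-negative flow with equal inflow and outflow at
every state.

Let $D=\{i:|y_i|<|x_i|\}$ be the set of states with positive outflow, so that
$v\notin D$. If $i\in D$, the entry $j_i$ at depth $|x_i|$ has not been read.
Hence $x-y$ is positive on the last exit from $i$, and the endpoint of that
edge lies in $D$ too. Since last exits lead to $v$, the set $D$ is empty. Thus
$y=x$, and the new walk has made $n$ steps and has the given summary.
\end{proof}

For independent random stacks with arbitrary laws, the probability of a
feasible summary is therefore a product over the states. This gives a way to
bound expectations one row at a time.

\begin{proposition}\label{prop:replace}
Let $g_i$ be non-negative functions on records. Suppose that for each $i$
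there is a random stack which has each record $(x,j)$ with probability at
least $g_i(x,j)M_{P_i}(x,j)$. Then the summary of the Markov chain satisfies
$\E\prod_ig_i(x_i,j_i)\leq1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:summary}, the expectation is the sum of
$\prod_ig_i(x_i,j_i)M_{P_i}(x_i,j_i)$ over all feasible lists. Take the new
stacks to be independent. By the same lemma, each term is at most the
probability that their walk has that summary, and these probabilities sum
to~$1$.
\end{proof}

We next build stacks from quantiles. For $p\in(0,1)$ and integers $a,b\geq0$
with $r=a+b$, put
\[
 I_p(a,b)=\bigl(F_{r,p}(a-1),F_{r,p}(a)\bigr]\,.
\]
For $r\geq1$, split this interval into
\[
 I_p^+(a,b)=\bigl(F_{r,p}(a-1),F_{r-1,p}(a-1)\bigr]\,,\qquad
 I_p^-(a,b)=\bigl(F_{r-1,p}(a-1),F_{r,p}(a)\bigr]\,.
\]
Their lengths are the probabilities of seeing $a$ successes in $r$ trials with
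the last trial a success or a failure, respectively. They thus make up the
fractions $a/r$ and $b/r$ of $I_p(a,b)$. Comparing endpoints gives
$I^+_p(a,b)\subseteq I_p(a-1,b)$ if $a\geq1$, and
$I^-_p(a,b)\subseteq I_p(a,b-1)$ if $b\geq1$.

For $u\in(0,1]$, let $Q_p(r,u)$ be the integer $a$ with $u\in I_p(a,r-a)$. By
these inclusions, $Q_p(r,u)-Q_p(r-1,u)$ equals $1$ on $I_p^+(a,r-a)$ and $0$ on
$I_p^-(a,r-a)$.

\begin{lemma}\label{lem:quantile}
Let $p=(p_1,\dots,p_m)$ and $\pi_l=p_l/(p_l+\dots+p_m)$. For a record $(x,j)$
put $r_l=x_l+\dots+x_m$, and let $B_p(x,j)\subseteq(0,1]^{m-1}$ be the box
whose $l$th side is
\[
 I^-_{\pi_l}(x_l,r_{l+1})\ \text{ if }l<j\,,\qquad
 I^+_{\pi_l}(x_l,r_{l+1})\ \text{ if }l=j\,,\qquad
 I_{\pi_l}(x_l,r_{l+1})\ \text{ if }l>j\,.
\]
This box has volume $M_p(x,j)$. Moreover, one can assign a stack to each
$u\in(0,1]^{m-1}$ so that it has the record $(x,j)$ if and only if
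$u\in B_p(x,j)$.
\end{lemma}

\begin{proof}
The box of the empty record is the whole cube. Otherwise, the product of the
lengths of the intervals $I_{\pi_l}(x_l,r_{l+1})$ is $M_p(x)$. Passing to the
stated subintervals multiplies it by
$(x_j/r_j)\prod_{l<j}(r_{l+1}/r_l)=x_j/|x|$, which gives the volume.

Given $u$ and $r\geq0$, define a vector $x(r)$ with total $r$ recursively, by
$r_1=r$, $x_l=Q_{\pi_l}(r_l,u_l)$, $r_{l+1}=r_l-x_l$, and finally $x_m=r_m$.
Replace $r\geq1$ by $r-1$ in this recursion. As long as
$u_l\in I^-_{\pi_l}(x_l,r_{l+1})$, the coordinate $x_l$ is unchanged and
$r_{l+1}$ drops by one. At the first $l$ with
$u_l\in I^+_{\pi_l}(x_l,r_{l+1})$, the coordinate $x_l$ drops by one and
nothing after it changes. If there is no such $l$, then $x_m$ drops by one.
Hence $x(r)-x(r-1)=\delta_j$ for some $j$, and we take this $j$ as the $r$th
entry of the stack. By this description, the record at depth $r$ is $(x,j)$
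exactly when $u\in B_p(x,j)$.
\end{proof}

\begin{proposition}\label{prop:tiling}
The boxes $\prod_iB_{P_i}(x_i,j_i)$, indexed by the feasible lists, partition
$(0,1]^d$. The volume of each box is the probability that the Markov chain has
the corresponding summary.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quantile}, a point $u\in(0,1]^d$ determines a stack at every
state, and so exactly one summary. By Lemma~\ref{lem:summary}, a feasible list
is that summary if and only if its box contains $u$. The volume of the box is
$\prod_iM_{P_i}(x_i,j_i)$. By Lemma~\ref{lem:summary} for standard stacks, this
is also the probability of the summary.
\end{proof}

\subsection{Bounding the binomial}

We now bound the binomial relative entropy by one function of the quantile
level, which works for every number of trials and every success probability.
Put
\[
 f(u)=\log\frac{1}{e\,u(1-u)}\,,\qquad0<u<1\,.
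\]
This function is positive, convex, symmetric about $1/2$, and has
integral~$1$.

\begin{proposition}\label{prop:binomial}
If $I$ is a non-empty interval among $I_p(a,b)$, $I_p^+(a,b)$ and $I_p^-(a,b)$,
then the average of $f$ over $I$ is at least $\ell_p(a,b)$.
\end{proposition}

\begin{proof}
The case $a=b=0$ is trivial. Otherwise it suffices to treat $I^\pm_p(a,b)$.
Write $q=1-p$ and $r=a+b$. Up to endpoints, the reflection $u\mapsto1-u$ takes
$I_p^-(a,b)$ to $I_q^+(b,a)$, so we need only consider $I_p^+(a,b)$ with
$a\geq1$. The reflection takes this interval to $[u_0,u_1]$, where
\[
 u_0=\Pr[\Bin(r-1,p)\geq a]\,,\qquad u_1=\Pr[\Bin(r,p)\geq a]\,.
\]

\emph{Case $b=0$.} The interval is $[0,p^a]$, on which $-1-\log u$ has average
$-a\log p=\ell_p(a,0)$. The remaining term $-\log(1-u)$ is non-negative.

\emph{Case $a=1$, $b\geq1$.} Here $u_0=1-q^b\leq bp$ and
$u_1=1-q^{b+1}\leq(b+1)p$. The average of the decreasing function $-1-\log u$
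over $[u_0,u_1]$ is thus at least its average over $[bp,(b+1)p]$, which is
$-\log p+b\log b-(b+1)\log(b+1)$. Also $-\log(1-u)\geq-b\log q$ on $[u_0,u_1]$.
These two bounds add up to $\ell_p(1,b)$.

\emph{Case $a\geq2$, $b\geq1$.} Put $w=(u_0+u_1)/2$ and
$J=\exp(-\ell_p(a,b))$. By convexity of $f$, it is enough to prove that
\[
 H:=J-e\,w(1-w)\geq0\,.
\]
As in \cite{ZS13}, we fix $a,b$ and vary $p$. Set
\[
 c=\frac{\Gamma(r)}{\Gamma(a)\Gamma(b)}\cdot\frac{a^ab^b}{r^r}\,,\qquad
 y=a-rp\,,\qquad\xi=1+\frac y{2b}>\frac12\,,\qquad z=\frac y\xi\,.
\]
As functions of $p$, the quantities $u_0$ and $u_1$ are the distribution
functions of the beta laws with parameters $(a,b)$ and $(a,b+1)$. Writing a dot
for $pq\,\frac{\mathrm d}{\mathrm dp}$, we find
\[
 \dot J=yJ\,,\qquad\dot u_0=cJ\,,\qquad\dot u_1=(1+y/b)cJ\,,\qquad
 \dot w=\xi cJ\,,\qquad\dot z=-rpq/\xi^2\,.
\]
So $w$ increases from $0$ to $1$, and we may use it as the variable, with
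\[
 \frac{\mathrm dJ}{\mathrm dw}=\frac zc\,,\qquad
 \frac{\mathrm d^2J}{\mathrm dw^2}=-\frac{rpq}{c^2\xi^3J}\,.
\]
The function $H$ tends to $0$ at both ends. If it were negative somewhere, it
would have a negative interior minimum. At such a point the first- and
second-order conditions give $1-2w=z/(ec)$ and $J\geq rpq/(2ec^2\xi^3)$. Since
$4w(1-w)=1-(1-2w)^2$, we would have
\begin{equation}\label{eq:min}
 4ec^2H\geq\frac{2rpq}{\xi^3}+z^2-e^2c^2\,.
\end{equation}
We finish by showing that the right-hand side is never negative.

Let $v=ab/r$ and $\kappa=\frac1a+\frac1{2b}$. From $rp=a-y$, $rq=b+y$ and
$1/\xi=1-z/(2b)$ we obtain $rp/\xi=a(1-\kappa z)$ and $rq/\xi=b(1+z/(2b))$. In
particular $|z|<2b$, and
\[
 \frac{rpq}{\xi^3}=v\Bigl(1-\frac{z^2}{4b^2}\Bigr)(1-\kappa z)
 \geq v\Bigl(1-\frac{z^2}{4b^2}-\kappa|z|\Bigr)\,.
\]
Because $\frac1v-\frac1{2b^2}=\frac1a+\frac1b-\frac1{2b^2}\geq\kappa$, it
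follows that
\[
 \frac{2rpq}{\xi^3}+z^2\geq v\bigl(2-2\kappa|z|+\kappa z^2\bigr)
 \geq v(2-\kappa)\,.
\]
If $b\geq2$, then $2-\kappa\geq5/4$. The remainder in Stirling's formula for
$\log\Gamma$ is positive and decreasing, so $c^2\leq v/(2\pi)$, and
$e^2/(2\pi)<5/4$. If $b=1$, then $2-\kappa\geq1$ and
$c^2/v=(1+1/a)^{-(2a+1)}\leq e^{-2}$, since $\log(1+1/a)\geq2/(2a+1)$. In both
cases \eqref{eq:min} gives $H\geq0$ at the minimum, a contradiction.
\end{proof}

\begin{lemma}\label{lem:order}
If $U_1,\dots,U_d$ are independent and uniform on $(0,1)$, then
$\E\varphi(\sum_lf(U_l))\leq\E\varphi(\Gamma_d)$ for every non-decreasing convex
$\varphi$.
\end{lemma}

\begin{proof}
The variable $T=-\log(2\min\{U_1,1-U_1\})$ is standard exponential, and
$f(U_1)=g(T)$ for $g(x)=x+\log(4/e)-\log(2-e^{-x})$. We have $0\leq g'\leq1$ and
$\E g(T)=1=\E T$. For any real $c$,
\[
 (T-c)_+\geq(g(T)-c)_++\ind{g(T)>c}\,(T-g(T))\,.
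\]
The last term is a product of two non-decreasing functions of $T$, the second
of which has mean zero. Its expectation is non-negative by Chebyshev's
association inequality. Thus $\E(f(U_1)-c)_+\leq\E(T-c)_+$ for all $c$, which
is equivalent to the claim for $d=1$ \cite[\S4.A]{SS07}. For general $d$,
replace the summands one at a time.
\end{proof}

\subsection{Bounding the centered multinomial}

This subsection is needed only for Theorem~\ref{thm:centered}. Throughout it,
$|t|\leq1/20$. We will construct stacks for Proposition~\ref{prop:replace} by
merging independent clocks whose counts have tilted Poisson laws. Write
\[
 \psi(x)=x\log x\,,\qquad\lambda(s,a)=a\log(a/s)-a+s\,,\qquad
 \bar\lambda(s)=\E\lambda(s,\Poi(s))\,.
\]
Since $0\leq\lambda(s,a)\leq(a-s)^2/s$, we have $0\leq\bar\lambda\leq1$. Let
$\Delta$ be the forward difference. For an integer $a\geq0$ and $x=1/(a+1)$, a
Taylor expansion gives $\Delta^2\psi(a)=\sum_{l\geq1}x^{2l-1}/(l(2l-1))$, so
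\begin{equation}\label{eq:psi}
 \frac1{a+1}\leq\Delta^2\psi(a)\leq\frac2{a+1}\,.
\end{equation}
Define probability distributions on the non-negative integers by
\[
 \nu_s(a)=\frac{e^{t\lambda(s,a)}}{Z(s)}\cdot\frac{e^{-s}s^a}{a!}\,,\qquad
 Z(s)=\E e^{t\lambda(s,\Poi(s))}\,.
\]
As for the binomial in \cite{Agr22}, Chernoff's bound for the two tails gives
$\Pr[\lambda(s,\Poi(s))\geq y]\leq2e^{-y}$. The $l$th moment of this variable is
therefore at most $2\cdot l!$, and
\begin{equation}\label{eq:Z}
 Z(s)\leq1+t\bar\lambda(s)+\frac{2t^2}{1-|t|}
 \leq\exp\bigl(t\bar\lambda(s)+3t^2\bigr)\,.
\end{equation}

\begin{lemma}\label{lem:flux}
For each integer $h\geq1$, the function $s\mapsto\nu_s([h,\infty))$ increases
from $0$ to $1$ on $(0,\infty)$, and
\[
 \frac{\mathrm d}{\mathrm ds}\nu_s([h,\infty))\geq
 e^{-10|t|}\Bigl(1+\frac sh\Bigr)^{-|t|}\frac hs\,\nu_s(h)\,.
\]
\end{lemma}

\begin{proof}
The $\nu_s$ form an exponential family with full support and natural parameter
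$(1-t)\log s$. This gives the two limits, and shows that the derivative is
$(1-t)K/s$, where $K=\Cov(Y,\ind{Y\geq h})$ for $Y\sim\nu=\nu_s$. Put
\[
 \iota(a)=e^{\Delta\psi(a)-1}\in\Bigl[\frac{a+1}e,\,a+1\Bigr]\,,\qquad
 \beta(a)=\frac{(a+1)\nu(a+1)}{\nu(a)}=s\Bigl(\frac{\iota(a)}s\Bigr)^t\,.
\]
Then $\E\beta(Y)=\E Y$ and $\E[\beta(Y)\ind{Y\geq h}]=\E[Y\ind{Y>h}]$, so
\begin{equation}\label{eq:cov}
 K=h\nu(h)+\Cov(\beta(Y),\ind{Y\geq h})\,.
\end{equation}
If $t\geq0$, then $\beta$ is non-decreasing and $K\geq h\nu(h)$, which suffices
because $1-t\geq e^{-10t}$. Suppose from now on that $t=-\eps<0$, and let
$y=s/h$. It is enough to show that
$K\geq e^{-10\eps}(1+y)^{-\eps}h\nu(h)$.

\emph{Case $y\leq2$.} We have $K=\sum_{a<h\leq b}\nu(a)\nu(b)(b-a)$. For $a<b$,
\eqref{eq:psi} gives
\[
 \beta(a)-\beta(b)\leq\eps\beta(a)\log\frac{\iota(b)}{\iota(a)}
 \leq2\eps\beta(a)\frac{b-a}{a+1}\,.
\]
Hence, by \eqref{eq:cov},
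\[
 h\nu(h)-K=\sum_{a<h\leq b}\nu(a)\nu(b)\bigl(\beta(a)-\beta(b)\bigr)
 \leq2\eps\sum_{a<h\leq b}\nu(a+1)\nu(b)(b-a)\,.
\]
In the last sum, the terms with $a\leq h-2$ total at most $2K$, since
$b-a\leq2(b-a-1)$ for them. The terms with $a=h-1$ total at most $3K$, since
$\nu(h)/\nu(h-1)\leq y(ey)^\eps\leq3$. Thus $h\nu(h)\leq(1+10\eps)K$, as
required.

\emph{Case $y>2$.} Let $\bar a=\E Y$. Jensen's inequality gives
$\bar a=\E\beta(Y)\geq s^{1+\eps}(\bar a+1)^{-\eps}$. Either $\bar a>s$ or
$\bar a+1\leq es$, and in both cases $\bar a\geq se^{-\eps}$. Therefore
$\bar a/\beta(a-1)\geq(e^2s/a)^{-\eps}$ for $a\geq1$. Now write
\[
 K=\sum_{a<h}(\bar a-a)\nu(a)
 =\frac{\bar a}{\beta(h-1)}\,h\nu(h)
 -\sum_{a=1}^{h-1}\Bigl(1-\frac{\bar a}{\beta(a-1)}\Bigr)a\nu(a)\,.
\]
In the last sum the coefficient of $\nu(a)$ is at most
$\eps a\log(e^2s/a)\leq\eps h(2+\log y)$. Moreover
$\nu(a+1)/\nu(a)\geq y^{1+\eps}>2$ for $a<h$, so
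$\sum_{a<h}\nu(a)\leq2y^{-1-\eps}\nu(h)$. We conclude that
\[
 \frac K{h\nu(h)}\geq y^{-\eps}\Bigl(e^{-2\eps}-2\eps\,\frac{2+\log y}y\Bigr)
 \geq y^{-\eps}(1-5\eps)\geq y^{-\eps}e^{-10\eps}\,.\qedhere
\]
\end{proof}

Fix $p=(p_1,\dots,p_m)$ and let $\mu(r)=\E\ell_p(\Multi(r;p))$. The next lemma
shows that $\mu$ is insensitive to randomizing the sample size, whatever the
value of $m$.

\begin{lemma}\label{lem:mean}
If $R$ takes values in the non-negative integers and its mean is an integer
$r\geq1$, then $|\E\mu(R)-\mu(r)|\leq\Var(R)/r$.
\end{lemma}

\begin{proof}
Up to a linear function of $a$, the sequence $\mu(a)+\psi(a)$ equals
$\sum_j\E\psi(\Bin(a,p_j))$. Its second difference is thus
$\sum_jp_j^2\,\E\Delta^2\psi(\Bin(a,p_j))$. By \eqref{eq:psi} and the bound
$\E(1+\Bin(a,p_j))^{-1}\leq1/((a+1)p_j)$, this lies between $0$ and
$2/(a+1)\leq2\Delta^2\psi(a)$. Hence $\psi+\mu$ and $\psi-\mu$ are both convex
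sequences. Jensen's inequality for each of them gives
\[
 |\E\mu(R)-\mu(r)|\leq\E\psi(R)-\psi(r)=\E\lambda(r,R)\leq\Var(R)/r\,.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tilted}
There is a random stack which has each non-empty record $(x,j)$ with
probability at least
\[
 M_p(x,j)\exp\Bigl(t\bigl(\ell_p(x)-\mu(|x|)\bigr)-13|t|-3mt^2\Bigr)
 \Bigl(1+\frac{|x|p_j}{x_j}\Bigr)^{-|t|}\,.
\]
\end{proposition}

\begin{proof}
Take independent uniform variables $V_1,\dots,V_m$. Let clock $l$ ring for the
$h$th time at the unique time $s$ with $\nu_{p_ls}([h,\infty))=V_l$. The number
of its rings up to time $s$ then has law $\nu_{p_ls}$. Almost surely the
ringing times are distinct and tend to infinity. Our stack lists the labels of
the clocks in the order in which they ring.

This stack has the record $(x,j)$ if and only if, when clock $j$ rings for the
$x_j$th time, every other clock $l$ has rung $x_l$ times. By
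Lemma~\ref{lem:flux}, the probability of this is at least
\[
 e^{-10|t|}\int_0^\infty\Bigl(1+\frac{p_js}{x_j}\Bigr)^{-|t|}
 \frac{x_j}s\prod_{l=1}^m\nu_{p_ls}(x_l)\dd s\,.
\]
Let $r=|x|$. We have the identity
\begin{equation}\label{eq:split}
 \sum_l\lambda(p_ls,x_l)=\ell_p(x)+\lambda(s,r)\,,
\end{equation}
and the product of the untilted Poisson probabilities is $M_p(x)e^{-s}s^r/r!$.
Using \eqref{eq:record} and \eqref{eq:Z}, we bound the probability below by
\[
 M_p(x,j)\,e^{t\ell_p(x)-10|t|-3mt^2}\,
 \E\Bigl[\Bigl(1+\frac{p_j\Gamma_r}{x_j}\Bigr)^{-|t|}e^{tX}\Bigr]\,,
 \qquad X=\lambda(\Gamma_r,r)-\sum_l\bar\lambda(p_l\Gamma_r)\,.
\]
By Jensen's inequality for the exponential and for the logarithm, the
expectation is at least $(1+rp_j/x_j)^{-|t|}e^{t\E X}$. It remains to check
that $|\E X+\mu(r)|\leq3$.

Averaging \eqref{eq:split} over independent Poisson counts gives
$\sum_l\bar\lambda(p_ls)=\bar\lambda(s)+\E\mu(\Poi(s))$. Consequently
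\[
 \E X=\E\lambda(\Gamma_r,r)-\E\bar\lambda(\Gamma_r)-\E\mu(R)\,,
\]
where $R$ is Poisson with random mean $\Gamma_r$. The first expectation is
$r(\log r-\Gamma'(r)/\Gamma(r))$, which lies in $[0,1]$ by the standard bounds
on the digamma function. The second also lies in $[0,1]$. Since $R$ has mean
$r$ and variance $2r$, Lemma~\ref{lem:mean} puts the third within $2$ of
$\mu(r)$.
\end{proof}

Finally we control the factor in Proposition~\ref{prop:tilted} that depends on
the last exit.

\begin{lemma}\label{lem:last}
If $j_i$ is the last exit of the Markov chain from state $i$, then
\[
 \Pi:=\prod_{i:N_i>0}\Bigl(1+\frac{N_iP_{ij_i}}{N_{ij_i}}\Bigr)
 \qquad\text{satisfies}\qquad\E\Pi\leq k3^k\leq6^k\,.
\]
\end{lemma}

\begin{proof}
Split the expectation according to the final state $v$ and the set
$S=\{i:N_i>0\}$, and expand the product as a sum over subsets $S'\subseteq S$.
There are at most $k3^k$ triples $(v,S,S')$, and we show that each contributes
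at most $1$. By Lemma~\ref{lem:summary} and \eqref{eq:record}, its contribution
is
\begin{equation}\label{eq:contribution}
 \sum\prod_{i\in S}P_{ij_i}M_{P_i}(y_i)\,.
\end{equation}
Here the sum runs over the feasible lists $(x_i,j_i)_i$ with the given $v$ and
$S$, and $y_i=x_i-\delta_{j_i}$ for $i\in S\setminus S'$, while $y_i=x_i$ for
all other $i$.

Let $\mathcal T$ be the set of choices of one edge out of each state of $S$
such that, from every state of $S$, following the chosen edges leads to $v$ in
zero or more steps. The last exits form an element of $\mathcal T$. Let
$\omega=\sum_{(j_i)\in\mathcal T}\prod_{i\in S}P_{ij_i}$, which we may assume to
be positive. Once the last exits are fixed, the array $y$ determines the list.
It ranges within a class $\mathcal C$ of arrays that vanish outside the rows in
$S$ and have a prescribed total and a prescribed net outflow at every state.
To bound \eqref{eq:contribution} by $1$, it is therefore enough to show that
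every such class satisfies
\begin{equation}\label{eq:class}
 \sum_{y\in\mathcal C}\omega\prod_{i\in S}M_{P_i}(y_i)\leq1\,.
\end{equation}

For standard stacks, the term indexed by $y$ is the probability of the
following event: for each $i\in S$ the first $|y_i|$ entries have counts $y_i$,
and the entries that come next form an element of $\mathcal T$. We claim that
these events are disjoint. Suppose that they hold for $y\neq y'$. Since the
totals agree, both $D=\{i:|y'_i|>|y_i|\}$ and $D'=\{i:|y_i|>|y'_i|\}$ are
non-empty. The flow $y'-y$ has zero net outflow at every state. It is
non-negative on the edges starting in $D$ and non-positive on all other edges.
As its net flow out of $D$ is zero, it vanishes on every edge that leaves $D$.
But for $i\in D$ it is positive on the edge named at depth $|y_i|+1$, so that
edge ends in $D$. These edges lead to $v$, and hence $v\in D$. By symmetry
$v\in D'$, a contradiction. This proves \eqref{eq:class}.
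\end{proof}

\subsection{Putting it together}

We return to the statements of the introduction, in order.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Given the trajectory, draw $U$ uniformly from the box of its summary. By
Proposition~\ref{prop:tiling}, $U$ is uniform on the cube, so its coordinates
are independent and uniform. The side of the box in coordinate $(i,j)$ is
contained in $I_{\pi_{ij}}(N_{ij},R_{ij}-N_{ij})$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The chain rule for relative entropy gives
\begin{equation}\label{eq:chain}
 L=\sum_i\sum_{j<m_i}\ell_{\pi_{ij}}(N_{ij},R_{ij}-N_{ij})\,.
\end{equation}
In the coupling above, conditionally on the trajectory, each $U_{ij}$ is
uniform on one of the three intervals of Proposition~\ref{prop:binomial}.
Therefore
\[
 L\leq\E\Bigl[\sum_i\sum_{j<m_i}f(U_{ij})\Bigm|\text{trajectory}\Bigr]\,.
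\]
Conditional Jensen's inequality and Lemma~\ref{lem:order} yield
$\E\varphi(L)\leq\E\varphi(\Gamma_d)$. The bounds on the mean and on the moment
generating function are special cases. The latter implies
$\log\E e^{t(L-d)}\leq dt^2/(2(1-t))$ for $0\leq t<1$, and the tail bound is the
corresponding Chernoff bound \cite[\S2.4]{BLM13}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
Apply Proposition~\ref{prop:replace} to the stacks of
Proposition~\ref{prop:tilted}, taking $g_i=\exp(-13|t|-3m_it^2)\leq1$ on the
empty record. Since $\sum_im_i=d+k$, we get for $|t|\leq1/20$ that
\[
 \E\bigl[e^{t(L-A)}\Pi^{-|t|}\bigr]\leq\exp\bigl(13k|t|+3(d+k)t^2\bigr)\,.
\]
For $|t|\leq1/40$, the Cauchy--Schwarz and Jensen inequalities and
Lemma~\ref{lem:last} now give
\begin{align*}
 \E e^{t(L-A)}
 &\leq\Bigl(\E\bigl[e^{2t(L-A)}\Pi^{-2|t|}\bigr]\Bigr)^{1/2}(\E\Pi)^{|t|}\\
 &\leq\exp\bigl((13+\log6)k|t|+6(d+k)t^2\bigr)\,.
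\end{align*}
The first claim follows because $13+\log6+6/40<15$. For the second, apply
Markov's inequality to each tail with $|t|=\min\{y/(12d),1/40\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cp}]
Number the edges so that the chosen edge out of each state comes first. Then
$R_{i1}=N_i$ and $\pi_{i1}=P_{i1}$. By Theorem~\ref{thm:coupling}, the interval
for state $i$ contains $P_{i1}$ whenever
$\alpha_i/2\leq U_{i1}\leq1-\alpha_i/2$, and these events are independent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wilks}]
Let $\Phi$ be the standard normal distribution function, and put
$W_{ij}=\Phi^{-1}(U_{ij})$ and $\chi^2=\sum W_{ij}^2$. Assume $N_*\geq2$. Fix a
coordinate and write $a=N_{ij}$, $r=R_{ij}$, $p=\pi_{ij}$ and $W=W_{ij}$, so that
$a$ and $r-a$ are at least $N_*$. For real $x\in(0,r)$ let
\[
 G(x)=\sgn(x-rp)\sqrt{2\ell_p(x,r-x)}\,.
\]
The theorem of Zubkov and Serov \cite{ZS13} states that
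$F_{r,p}(h-1)\leq\Phi(G(h))\leq F_{r,p}(h)$ for integers $1\leq h<r$. Together
with Theorem~\ref{thm:coupling}, it gives $G(a-1)\leq W\leq G(a+1)$. So
$W=G(x_0)$ for some $x_0\in[a-1,a+1]$.

For $x$ in this interval, put $\theta=\logit(x/r)-\logit p$ and
$v=x(r-x)/r\geq N_*/4$. Then $G(x)G'(x)=\theta$. Moreover $G(x)^2/2$ is $r$ times
the centered log moment generating function of a Bernoulli variable of mean
$x/r$, evaluated at $-\theta$. As a function of $\theta$, this has second
derivative at least $ve^{-|\theta|}$. Hence
\[
 \frac{G(x)^2}2\geq v\bigl(e^{-|\theta|}-1+|\theta|\bigr)
 \geq\frac{v\theta^2}{2+|\theta|}\,.
\]
Solving for $|\theta|$ gives $|\theta|\leq|G|/\sqrt v+G^2/(2v)$, and thus
$|G'|\leq(2/N_*)(\sqrt{N_*}+|G|)$ on $[a-1,a+1]$. By Gr\"onwall's inequality,
\[
 |G(a)-W|\leq(e^{2/N_*}-1)\bigl(\sqrt{N_*}+|W|\bigr)
 \leq\frac4{\sqrt{N_*}}+\frac{4|W|}{N_*}\,.
\]
By \eqref{eq:chain}, $\sqrt{2L}$ is the Euclidean norm of the vector of the $d$
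values $G(a)$, and the triangle inequality completes the proof.
\end{proof}

\end{document}
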